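# A short proof of the semiclassical resolvent bounds for magnetic Schrödinger operators, with the sharp energy threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Vodev's bounds $\exp(Ch^{-2}\log h^{-1})$ and $\exp(Ch^{-1})$ for the weighted resolvent of $(ih\nabla+b)^2+V$. One energy inequality gives both bounds and covers both of his alternative hypotheses. It also gives the second bound in dimension two, which he left open. Under one of the alternatives the original statement needs a correction: the energy must exceed an explicit threshold. We prove the bounds above this threshold and show by a counterexample that it cannot be lowered.

## 1. Introduction

Let $P=(ih\nabla+b)^2+V$ on $L^2(\mathbb R^d)$, with $V$ and $b$ real and bounded, be defined by its quadratic form on $H^1$. Fix $E>0$ and $s>1/2$, and put
$$g(h)=\sup_{0<\varepsilon<1}\log\big\|\langle x\rangle^{-s}(P-E\pm i\varepsilon)^{-1}\langle x\rangle^{-s}\big\|_{L^2\to L^2}.$$

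Write $r=|x|$ and $w=x/r$. Suppose that $V=V_L+V_S$ and $b=b^L+b^S$, where $V_L$ and $b^L$ are locally Lipschitz in $r$, and that for some $\rho>0$
$$\limsup_{r\to\infty}V_L\le0,\qquad r\partial_rV_L\le C\langle r\rangle^{-\rho},\qquad |b^L|+|r\partial_rb^L|\le C\langle r\rangle^{-\rho},\tag{L}$$
$$|V_S|+|b^S|\le C\langle r\rangle^{-1-\rho},\qquad r|\operatorname{div}b^S|\le C\langle r\rangle^{-\rho}.\tag{S}$$
These conditions follow from (1.1)–(1.6) of [V]. We also assume one of the following, which are (1.7) and (1.8) of [V].

- **(A)** $|w\cdot b^L|\le C\langle r\rangle^{-1-\rho}$. In this case put $\beta=0$.
- **(B)** $x\cdot b^L$ is Lipschitz on $\mathbb R^d$. In this case put $\beta=\limsup_{|x|\to\infty}|\nabla(x\cdot b^L)|$.

### Previous results

Bounds of the form $g\le C/h$ go back to Burq [Bu] and Cardoso–Vodev [CV]. For $b=0$ and Lipschitz $V$ they were proved by Datchev [D] and Galkowski–Shapiro [GS], and in dimension two by Shapiro [S] and Obovu [O]. Larraín-Hubach and Shapiro [LS] treat magnetic potentials on the line.

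For the class above, the only proof I know of is Vodev's. His main theorem [V, Theorem 1.1] asserts (1) and (2) below for $d\ge3$ and all $E>0$. He lists (2) for $d=2$ as an open problem.

### Results

**Theorem 1.** *Let $d\ge3$. Assume (L), (S), either (A) or (B), and $E>\beta^2$. Then, for small $h$,*
$$g(h)\le Ch^{-2}\log(1/h).\tag{1}$$
*If (B) holds and $V_S=0$, $b^S=0$, then*
$$g(h)\le Ch^{-1}.\tag{2}$$
*The second assertion also holds for $d=2$.*

Under (A), this is Vodev's statement in full. The same is true under (B) when $\nabla(x\cdot b^L)\to0$. In the remaining case we have added the condition $E>\beta^2$, because **the statement in [V] is false without it.**

**Theorem 2.** *Let $d\ge3$ and $\beta_0>\sqrt E$. There are $C^1$ potentials $V=V_L$ and $b=b^L$ satisfying (L) and (B), with $\rho=1/2$ and $\beta\le\beta_0$, and a sequence $h_j\to0$, such that $g(h_j)\ge c\,h_j^{-3}$.*

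These potentials satisfy all the hypotheses of [V, Theorem 1.1] and violate both (1) and (2). The gap in [V] is in the proof of Proposition 3.3. In the notation used there, the formula for $F'(r)$ omits the term $-2h^{-1}r^{-2}\operatorname{Im}\langle\Lambda u,\sigma u\rangle$, which is present when $\sigma=w\cdot b^L$ depends on $w$.

We do not decide the borderline case $E=\beta^2$, and we do not discuss the Hölder refinements in [V].

### What is simpler

Section 2 contains the entire proof for $d\ge3$. It differs from [V] in four ways.

1. Case (A) reduces to case (B) in two lines.
2. We use covariant derivatives in all directions. The long-range magnetic terms then collapse into one commutator.
3. The weight is determined by the phase, so that the main positivity is the exact identity (9). There are two regions, and (1) and (2) are proved together.
4. Averaging over rotations makes the domain of $P$ equal to $H^2$. This replaces the regularity theory of [V, Lemma 7.1 and §8] and the use of Friedrichs' lemma.

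The spherical energy method comes from [K, CV, D]. Prescribing the logarithmic derivative of the weight is an idea used in [GS]. The covariant radial derivative and the cancellation of radial first-order terms both appear in [V].

A threshold of the same form governs the absence of embedded eigenvalues [AHK]. Its sharpness there comes from the Miller–Simon example. That example has a nondecaying vector potential, so it does not give Theorem 2.

## 2. Proof of Theorem 1 for $d\ge3$

### 2.1. Reductions

Put $\sigma=w\cdot b^L$. Under (A), the field $\sigma w$ satisfies (S), since $r\operatorname{div}(\sigma w)=r\partial_r\sigma+(d-1)\sigma$. Moving it from $b^L$ to $b^S$ makes $x\cdot b^L=0$. So we may assume (B).

Decreasing $s$ or $\rho$, we may also assume $2s=1+\rho<2$. Put $\tau=1/h$ when proving (1) and $\tau=1$ when proving (2). The letter $M$ denotes quantities of the form
$$M=\exp\big(Ch^{-1}\tau(1+\log\tau)\big).$$

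Write $f=(P-E\pm i\varepsilon)u$. The imaginary and real parts of $(f,u)_{L^2}$ give
$$\varepsilon\|u\|_{H^1}^2\le Ch^{-2}|(f,u)_{L^2}|.\tag{3}$$

Replace $b^L(x)$ by the average of $O^{-1}b^L(Ox)$ over $O\in SO(d)$ against a smooth approximate identity. This preserves all our bounds, including those on $\sup_{|x|\ge r}|\nabla(x\cdot b^L)|$. The resulting operators converge strongly to $P$ as maps $H^1\to H^{-1}$. For fixed $h$ and $\varepsilon$, (3) bounds their resolvents uniformly from $H^{-1}$ to $H^1$, so the resolvents converge strongly.

We may therefore assume $|\nabla b^L|\le C'/r$, provided that $C'$ does not enter our estimates. By Hardy's inequality, $P+h^2\Delta$ then maps $H^1$ to $L^2$, so $P$ has domain $H^2$.

It now suffices to prove
$$\|\langle x\rangle^{-s}u\|_{L^2}\le M\|\langle x\rangle^sf\|_{L^2},\qquad u\in C_c^\infty(\mathbb R^d).\tag{4}$$
Indeed, (4) extends by density to compactly supported $u\in H^2$. It then extends to all $u\in H^2$, because cutting off at radius $n$ produces a commutator error of weighted norm $O(n^{s-1})$.

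### 2.2. The energy inequality

Let $R=h^{-4/\rho}$. Let $\chi$ be a fixed smooth function of $r/R$, with values in $[0,1]$, equal to $0$ for $r\le R/2$ and to $1$ for $r\ge R$. Put
$$a=b^L-\chi\sigma w,\qquad \tilde a=b^S+\chi\sigma w,\qquad U=V_L+\chi^2\sigma^2.$$
Then
$$P=-(h\nabla-ia)^2+U+2i\tilde a\cdot(h\nabla-ia)+W,$$
where $W=V_S+|\tilde a|^2-\chi^2\sigma^2+ih\operatorname{div}\tilde a$. Uniformly in $h$, we have $r\partial_rU\le C\langle r\rangle^{-\rho}$ and $U\le p(r)$, where $p\ge0$ is bounded and tends to $0$.

Let $\nabla_w$ be the gradient on the unit sphere, and let $\perp$ denote the tangential part of a vector. Define
$$D=h\partial_r-iw\cdot a,\qquad A=h\nabla_w-ira_\perp.$$
Their commutator is
$$[D,A]=-ihB,\qquad B=\partial_r(rb^L_\perp)-(1-\chi)\nabla_w\sigma.$$
Since $\nabla_w\sigma$ is the tangential part of $\nabla(x\cdot b^L)$,
$$B_*(r):=\sup_w|B|\le C\langle r\rangle^{-\rho}+(1-\chi)\sup_{|x|\ge r}|\nabla(x\cdot b^L)|.\tag{5}$$

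Let $\psi(r)>0$ be Lipschitz, and let $k(r)$ be a second function. Assume that
$$r\psi\le h\ \text{ for }r\ge R/2,\qquad \langle r\rangle^{-\rho}\le k\le2.\tag{6}$$
For $u\in C_c^\infty$, set
$$J=r^{(d-1)/2}\exp\Big(\frac1h\int_0^r\psi\Big),\qquad v=Ju,\qquad q=E-U+\psi^2-\frac{c_dh^2}{r^2},$$
where $c_d=(d-1)(d-3)/4\ge0$. In Sections 2 and 3, unmarked norms and inner products are those of $L^2(\mathbb S^{d-1})$. Define
$$X=r^{-1}\|Av\|,\qquad Y=\|v\|,\qquad Z=\|Dv\|,\qquad F=Z^2-X^2+(qv,v).$$

**Lemma 3.** *For almost every $r>0$,*
$$rF'+kF\ge\frac k2Z^2+\mathcal Q-2B_*XY-\mathcal R-\frac{2r}h\big(\|Jf\|+\varepsilon Y\big)Z,$$
*where, with $C$ independent of $h$, $\psi$ and $k$,*
$$\mathcal Q=(2-k)X^2+\big(kE+k\psi^2+2r\psi\psi'\big)Y^2,$$
$$\mathcal R=\Big(kp+C\langle r\rangle^{-\rho}+\frac{hr\psi'^2}{\psi}\Big)Y^2+\frac{C\tau}{\psi\langle r\rangle^{1+2\rho}}\big(X^2+Y^2+\psi^2Y^2\big).$$

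*Proof.* Use $h\partial_r\|\cdot\|^2=2\operatorname{Re}(D\,\cdot,\cdot)$ and $[D,A]=-ihB$ to obtain
$$rF'=\frac{2r}h\operatorname{Re}\big(D^2v-r^{-2}A^*Av+qv,Dv\big)+2X^2+(r(\partial_rq)v,v)-\frac2r\operatorname{Im}(Bv,Av).\tag{7}$$
In polar coordinates, the equation for $u$ reads
$$D^2v-r^{-2}A^*Av+qv=2(\psi+iw\cdot\tilde a)Dv+h\psi'v+Nv\pm i\varepsilon v-Jf,\tag{8}$$
where
$$Nv=\frac{2i}r\,b^S_\perp\cdot Av+Wv-2i(w\cdot\tilde a)\Big(\psi+\frac{h(d-1)}{2r}\Big)v.$$
By (L), (S) and the inequality $\chi r\psi\le h$,
$$\frac{2r}h\|Nv\|\le C\langle r\rangle^{-\rho}Y+C\tau r\langle r\rangle^{-1-\rho}(X+Y+\psi Y).$$
The second term comes only from $V_S$ and $b^S$, so this bound holds for both values of $\tau$.

Insert (8) into (7) and add $kF$. Since $w\cdot\tilde a$ is real, the first term on the right of (8) contributes exactly $4r\psi Z^2/h$. The terms containing $c_d$ contribute $(2-k)c_dh^2r^{-2}Y^2\ge0$. Finally, since $k\ge\langle r\rangle^{-\rho}$ and $h\tau\le1$,
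$$2r|\psi'|YZ\le\frac{r\psi}hZ^2+\frac{hr\psi'^2}\psi Y^2,$$
$$\frac{2r}h\|Nv\|Z\le\Big(\frac k2+\frac{r\psi}h\Big)Z^2+C\langle r\rangle^{-\rho}Y^2+\frac{C\tau(X+Y+\psi Y)^2}{\psi\langle r\rangle^{1+2\rho}}.$$
Together with the bounds on $U$, these prove the lemma. ∎

### 2.3. Choice of $\psi$ and $k$

We choose $K$ large, then $\eta$ small, then $h$ small. Put $T=\tau/\eta$. We shall obtain, for some $c>0$,
$$\mathcal Q-2B_*XY-\mathcal R\ge ckY^2.\tag{$*$}$$

**The region $r\le T$.** Define
$$m=K\big(1+\tau\min\{1,r^{-1-\rho}\}\big),\qquad \psi=\frac1r\int_0^rm,\qquad k=2-\frac m\psi.$$
Since $m$ is nonincreasing, $\psi\ge m\ge K$ and $1\le k<2$. From $r\psi'=m-\psi$ we get
$$\mathcal Q=\frac m\psi\,(X^2+\psi^2Y^2)+kEY^2.\tag{9}$$

We have $\psi'=0$ for $r<1$, and $|r\psi'|\le\psi$ throughout the region. Hence $hr\psi'^2/\psi\le\psi$. Also $2XY\le\psi^{-1}(X^2+\psi^2Y^2)$, and $B_*$ and $p$ are bounded. Therefore
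$$2B_*XY+\mathcal R\le\frac{C(1+\tau\langle r\rangle^{-1-\rho})}{\psi}(X^2+\psi^2Y^2)\le\frac CK\,\mathcal Q.$$
Fixing $K$ large gives $(*)$.

**The region $r>T$.** Note that $1\le\psi(T)\le K(2+1/\rho)$. Define
$$\psi=\psi(T)\max\Big\{1-\eta\log\frac rT,\ \eta\Big(\frac Tr\Big)^{1+\rho}\Big\},\qquad k=\min\Big\{1,\Big(\frac Rr\Big)^\rho\Big\}.$$
The second entry of the maximum is the larger one for $r\ge e^{1/\eta}T$. For small $h$ this includes all $r\ge R/2$, and there $r\psi\le CT^2R^{-\rho}\le C_\eta h^2$. Thus (6) holds.

Directly from the definitions,
$$\psi\le C,\qquad |r\psi'|\le C\eta k,\qquad \frac{|r\psi'|}\psi\le C_\eta,\qquad \frac{\tau}{\psi r^{1+2\rho}}\le r^{-\rho}\le\eta^\rho k.$$
Write $o(1)$ for quantities that are uniformly small when $\eta$, and then $h$, is small. Since $r>1/\eta$, we have $p=o(1)$. Since $k=1$ wherever $\chi\ne1$, (5) gives $B_*\le(\beta+o(1))\sqrt k$. Hence
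$$\mathcal Q-2B_*XY-\mathcal R\ge X^2-2\beta X\sqrt k\,Y+EkY^2-o(1)(X^2+kY^2).$$
This form in $(X,\sqrt k\,Y)$ is positive definite because $E>\beta^2$. This proves $(*)$.

### 2.4. Conclusion

For $r\le T$ we have $\psi\le C(1+\tau/\langle r\rangle)$, and $\int_T^\infty\psi\le C_\eta T$. Thus
$$1\le\exp\Big(\frac1h\int_0^r\psi\Big)\le M.$$

Let $\mu(r)=\exp\int_1^rk(t)\,dt/t$. Then $\mu=r$ for $r\le1$, and everywhere $\mu\le CR^2$ and $\mu'=k\mu/r\ge\langle r\rangle^{-2s}$. Multiplying Lemma 3 by $\mu/r$ and using $(*)$ gives
$$(\mu F)'\ge c\mu'(Y^2+Z^2)-\frac{2\mu}h\big(\|Jf\|+\varepsilon Y\big)Z.$$

The function $F$ is locally Lipschitz on $(0,\infty)$, vanishes for large $r$, and is bounded near $0$ because $d\ge3$. So the left side has integral zero. With $\hat Z=\min\{r,1\}Z$, we obtain
$$\int_0^\infty\langle r\rangle^{-2s}(Y^2+\hat Z^2)\,dr\le M\int_0^\infty\big(\|Jf\|+\varepsilon Y\big)\hat Z\,dr.\tag{10}$$
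Since $\int(Y^2+\hat Z^2)\,dr\le M\|u\|_{H^1}^2$, the Cauchy–Schwarz inequality gives
$$\|\langle x\rangle^{-s}u\|_{L^2}^2\le M\|\langle x\rangle^sf\|_{L^2}^2+M\varepsilon\|u\|_{H^1}^2.$$
By (3), the last term is at most $M\|\langle x\rangle^sf\|_{L^2}\|\langle x\rangle^{-s}u\|_{L^2}$. This proves (4), and hence (1) and (2). ∎

## 3. The bound (2) in dimension two

In the approximation of §2.1, also multiply $b^L$ by a radial cutoff at scale $1/n$ that vanishes near the origin. Conditions (L) and (B) hold uniformly in $n$. The approximating potentials are Lipschitz, so the domain is again $H^2$.

Now $c_2=-1/4$, so Lemma 3 acquires the extra term $-(2-k)h^2Y^2/(4r^2)$. For $r\ge1$ this is at least $-h^2kY^2$, and $(*)$ absorbs it.

For $r<1$ we have $N=0$, $\psi'=0$ and $k=1$, so no part of $Z^2$ is spent in the proof of Lemma 3. Thus
$$(rF)'\ge Z^2-\frac{h^2Y^2}{4r^2}+c(Y^2+rZ^2)-\frac{2r}h\big(\|Jf\|+\varepsilon Y\big)Z.$$
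Moreover,
$$\Big(\frac{h^2Y^2}{2r}\Big)'\le\frac{hYZ}r-\frac{h^2Y^2}{2r^2}\le Z^2-\frac{h^2Y^2}{4r^2}.$$
As $r\to0$, both $rF$ and $h^2Y^2/(2r)$ tend to $\pi h^2|u(0)|^2$. Integration therefore gives
$$F(1)\ge\int_0^1\Big[c(Y^2+rZ^2)-\frac{2r}h\big(\|Jf\|+\varepsilon Y\big)Z\Big]dr.$$
Adding the integrated inequality for $(\mu F)'$ on $(1,\infty)$ yields (10). The rest of the proof is unchanged. ∎

## 4. The threshold cannot be lowered

This section proves Theorem 2. It is not used in the proof of Theorem 1, and its notation is independent of Sections 2 and 3.

We construct a weight that violates Hörmander's bracket condition everywhere outside a ball. We then add up Gaussian approximate solutions of the kind used in [H, Chapter VI], and absorb the error into the potentials. This follows the general plan of counterexamples to unique continuation such as [AB].

By the scaling $(h,b,V,E)\mapsto(th,tb,t^2V,t^2E)$, we may assume $E=2$ and $\beta_0>\sqrt2$.

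### 4.1. The background potentials

Given a smooth function $\varphi$ on $\{r\ge2\}$, we say that $(b,V)$ satisfies the *sign condition* if there is $c>0$ such that, at each point with $r\ge2$, some $\xi\in\mathbb R^d$ satisfies
$$\xi\perp\nabla\varphi,\qquad |\xi|^2=2-V+|\nabla\varphi|^2\ge c,$$
$$H:=\varphi''(\xi,\xi)+\varphi''(\nabla\varphi,\nabla\varphi)-\tfrac12\nabla\varphi\cdot\nabla V+db(\nabla\varphi,\xi)\le-\frac cr.$$
Here $\varphi''$ is the Hessian and $db(X,Y)=\sum(\partial_jb_k-\partial_kb_j)X_jY_k$.

Fix $n_\infty\in(\sqrt2,\beta_0)$ and $\nu_0\in(n_\infty/\beta_0,1)$. Choose smooth radial functions as follows.

- $V\ge0$ has compact support, and $V=r^2$ for $r\le4$.
- $n>0$ satisfies $n(2)=1/2$, $(rn)'<0$ on $[2,3]$, and $n=n_\infty$ for $r\ge4$.
- $\kappa\ge0$ vanishes for $r\le5/2$, equals $\beta_0$ for large $r$, and satisfies $(rn)'-\nu_0\kappa\le-c$ for $r\ge2$.

Put $\psi=(V-2+n^2)^{1/2}$ for $r\ge2$. It is bounded above and away from zero.

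Next we need a smooth function $S(r,\vartheta)$ for $r\ge2$, even and $2\pi$-periodic in $\vartheta$, with
$$S(4r,\vartheta)=\tfrac12S(r,2\vartheta),\qquad |S_\vartheta|\le1,\qquad \nu(r):=\frac1{2\pi}\int_0^{2\pi}S_\vartheta^2\,d\vartheta\ge\nu_0.$$
To construct it, start from
$$\min\big\{\operatorname{dist}(\vartheta,2\pi\mathbb Z),\ \operatorname{dist}(\vartheta,\pi\mathbb Z)+\pi(4-r)/3\big\},\qquad1\le r\le4.$$
The scaling rule extends this continuously to $r\ge1$, with $\vartheta$-derivative $\pm1$ almost everywhere. Mollify with an even kernel, at scale $\epsilon$ in $\log r$ and $\epsilon r^{-1/2}$ in $\vartheta$, with $\epsilon$ small.

Let $G$ be the periodic solution of $G_{\vartheta\vartheta}=S_\vartheta^2-\nu$ with mean zero. It is even, and $G(4r,\vartheta)=\frac14G(r,2\vartheta)$.

Now let $\vartheta$ be the angle between $x$ and the $x_d$-axis. For a large integer $N$, put
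$$b=\frac\kappa N\,S(r,N\vartheta)\,w,\qquad \varphi=\int_2^r\psi+\frac{r\psi\kappa}{nN^2}\,G(r,N\vartheta).$$
Evenness makes these smooth across the axis. The scaling rules give (L) with $\rho=1/2$, (B) with $\beta\le\beta_0$, and
$$|\partial^\alpha(b,V,\nabla\varphi)|\le C_\alpha r^{-(1+|\alpha|)/2},\qquad|\alpha|\ge1,\quad r\ge2.\tag{11}$$

We have $\nabla\varphi=\psi w+O(1/N)$, so we can take $\xi=\pm ne_\vartheta+O(1/N)$, where $e_\vartheta$ is a unit vector along a meridian. Using $\psi\psi'-V'/2=nn'$, we find
$$H=\frac{n\psi}r\big[(rn)'+\kappa(S_\vartheta^2-\nu)\mp\kappa S_\vartheta\big]+O\Big(\frac1{Nr}\Big).$$
Since $S_\vartheta^2\le|S_\vartheta|$, one choice of sign makes the bracket at most $(rn)'-\nu_0\kappa\le-c$. Fix $N$ so large that the sign condition holds and $\partial_r\varphi\ge c$.

### 4.2. One quasimode

We take $h=2/(2\ell+d)$ with $\ell\in\mathbb N$ large. Call an $h$-dependent smooth function *tempered* if each derivative $\partial^\alpha$ is uniformly $O(h^{-C_\alpha})$. Call it *negligible* if each derivative is uniformly $O(h^j)$ for every $j$. Both definitions include $\alpha=0$.

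**Lemma 4.** *Suppose that $(b,V)$ satisfies the sign condition and differs from the pair in §4.1 by smooth functions with compact support in $\{r>2\}$. Then there are real negligible $a$ and $W$, supported in $\{2+c\le r\le Ch^{-2}\}$, and a smooth $u\ne0$, supported in $\{r\le Ch^{-2}\}$, such that*
$$\big\|\big((ih\nabla+b+a)^2+V+W-2\big)u\big\|_{L^2}\le e^{-h^{-3}/2}\|u\|_{L^2}.$$

*Proof.* Choose $2<r_0<r_1<r_2<5/2$ such that $b=0$ and $V=r^2$ for $r\le r_2$. Let $\varphi_0=r^2/2-\log r$. On $(2,r_2]$ we have $rn<1$, so $\varphi_0-\varphi$ is strictly increasing. Add a constant to $\varphi$ so that this difference vanishes at $r_1$.

Consider the Lipschitz function equal to $\varphi_0(1)$ for $r\le1$, to $\varphi_0$ for $1\le r\le r_1$, and to $\varphi$ for $r\ge r_1$. Let $\Phi$ be its mollification at scale $h$. Put
$$Q=e^{\Phi/h}(P-2)e^{-\Phi/h},\qquad \Omega=\{r\ge2,\ \varphi\le3h^{-2}\}.$$

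**Step 1: wave packets.** We construct, uniformly for $y\in\Omega$, a tempered function $v_y$ supported in $\{r\le Ch^{-2}\}$ with the following properties: $|v_y(y)|\ge c$, and $Qv_y$ is negligible and vanishes for $r\le r_0$.

Suppose first that $|y|\le r_1$. Take orthonormal vectors $e_1=y/|y|$ and $e_2$. The function
$$((e_1+ie_2)\cdot x)^\ell e^{-r^2/2h}$$
is annihilated by $-h^2\Delta+r^2-2$. Its modulus is at most $r^{-d/2}e^{-\varphi_0/h}$, with equality at $y$. Multiply it by $e^{\Phi/h}$ and cut it off strictly between $r_1$ and $r_2$, where the product is exponentially small. This gives $v_y$.

Now suppose that $|y|>r_1$. Take $\xi$ from the sign condition at $y$, and put $\zeta=\xi+i\nabla\varphi(y)$, so that $\zeta\cdot\zeta+V(y)=2$. Conjugate
$$e^{\varphi/h}(P-2)e^{-\varphi/h}=(-ih\nabla-b+i\nabla\varphi)^2+V-2$$
by the plane wave $e^{i(\xi+b(y))\cdot x/h}$, and substitute $x=y+\sqrt{h|y|}\,z$. By (11) and Taylor's formula, the result has the expansion
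$$2\sqrt{h/|y|}\,\big(L_0+h^{1/2}L_1+hL_2+\cdots\big).$$
The $L_j$ are differential operators whose coefficients are polynomials in $z$, bounded uniformly in $y$. The leading one is
$$L_0=-i\zeta\cdot\nabla_z+\gamma\cdot z,\qquad \gamma=|y|\,\nabla\big(\zeta\cdot(i\nabla\varphi-b)+V/2\big)(y).$$

A direct computation gives $\operatorname{Im}(\bar\zeta\cdot\gamma)=|y|H\le-c$. Put $t=-|y|H/|\zeta|^2$, which is bounded away from zero. Then $\bar\zeta\cdot(\gamma+it\zeta)$ is real. The real and imaginary parts of $\zeta$ are orthogonal and have lengths comparable to $1$. Hence there is a bounded real symmetric matrix $\Sigma$ with $\Sigma\zeta=-\gamma-it\zeta$.

The Gaussian $\Gamma=\exp(\frac i2\Sigma z\cdot z-\frac t2|z|^2)$ therefore satisfies
$$L_0(p\Gamma)=-i(\zeta\cdot\nabla p)\Gamma.$$
The operator $\zeta\cdot\nabla$ maps polynomials onto polynomials. So we can solve recursively for a formal null solution
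$$\Gamma\,(1+h^{1/2}p_1+hp_2+\cdots),\qquad p_j(0)=0,$$
with polynomials $p_j$ bounded uniformly in $y$.

Sum this series asymptotically, cut it off to $|z|\le h^{-1/4}$, and restore the plane wave. Finally multiply by $e^{(\Phi-\varphi)/h}$, which is tempered because $\Phi\le\varphi+Ch$ for $r\ge2$. This gives $v_y$.

**Step 2: a sum that is rarely small.** Choose polynomially many (in $1/h$) points $y_j$ such that $\max_j|v_{y_j}|\ge c/2$ on $\Omega$. Let $v=\sum\omega_jv_{y_j}$, with the $\omega_j$ independent and uniformly distributed in the complex unit disc. Then $v$ is tempered, $Qv$ is negligible, and
$$\mathbb P\big(|v(x)|\le\delta\big)\le C\delta^2,\qquad x\in\Omega,\quad\delta>0.\tag{12}$$

Use the coordinates $(\varphi,\theta)$, where $\theta\in\mathbb R^{d-1}$ is a stereographic coordinate of $w$. In these coordinates $\Omega'=\Omega\cap\{|\theta|\le h^{-20}\}$ is convex. The coordinate map and its inverse are tempered on a neighbourhood of $\Omega'$, and $|\Omega\setminus\Omega'|\le Ch^{18d-20}$. Segments below are taken in these coordinates.

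Fix $x_*$ with $\theta=0$ and $2<|x_*|<r_0$. Call $x\in\Omega'$ *good* if $|v|\ge3\delta$ on the segment $[x_*,x]$. Sample this segment at $h^{-C}/\delta$ points and apply (12). This shows that $x$ fails to be good with probability at most $h^{-C}\delta$.

Take $\delta$ to be a sufficiently large fixed power of $h$. By Fubini's theorem, we can fix $v$ so that the set $\mathcal Z$ of points of $\Omega$ that are not good has $|\mathcal Z|\le h^{6d}$.

**Step 3: moving the error to the good set.** Let $\Theta$ be the indicator function of $\mathbb R^d\setminus\mathcal Z$, mollified at scale $\delta^2$. Then $\|1-\Theta\|_{L^{d/2}}\le h^{12}$. By the Hölder and Sobolev inequalities,
$$\operatorname{Re}\big((Q+h^{-8}\Theta)F,F\big)_{L^2}\ge\tfrac14\|h\nabla F\|_{L^2}^2+\tfrac12h^{-8}\|F\|_{L^2}^2,\qquad F\in H^1.\tag{13}$$
The Lax–Milgram lemma gives $v_1\in H^1$ with
$$(Q+h^{-8}\Theta)v_1=-Qv.$$
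The coefficients are tempered, so (13) and elliptic regularity show that $v_1$ is negligible.

Inequality (13) remains true when $\Phi$ is replaced by $\Phi+h^{-3}(r_0-r)_+$, whose squared gradient is $O(h^{-6})$. Since $Qv=0$ for $r\le r_0$, it follows that $e^{h^{-4}(r_0-r)_+}v_1$ is bounded in $H^1$.

Take a cutoff $\chi$ with bounded derivatives, equal to $1$ on $\{r\ge r_0-c,\ \varphi\le h^{-2}\}$ and supported in $\{r\ge|x_*|+c,\ \varphi\le2h^{-2}\}$. Put
$$u=e^{-\Phi/h}(v+\chi v_1).$$
Then $(P-2)u=f+f_1$, where
$$f=-h^{-8}e^{-\Phi/h}\chi\Theta v_1,\qquad f_1=e^{-\Phi/h}\big((1-\chi)Qv+[Q,\chi]v_1\big).$$
We have $\|f_1\|_{L^2}\le Ce^{-h^{-3}}$. At the inner edge of the cutoff this follows from the decay of $v_1$, and at the outer edge from $\varphi\ge h^{-2}$.

Let $\mathcal B$ be the coordinate ball of radius $\delta^2$ about $x_*$. Every point of $\operatorname{supp}f$ is within $O(\delta^2)$ of a good point. Since $\delta$ is a large power of $h$,
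$$|u|\ge\delta e^{-\Phi/h}\quad\text{on }\mathcal B\text{ and on all segments from }\mathcal B\text{ to }\operatorname{supp}f.\tag{14}$$
In particular $\|u\|_{L^2}\ge e^{-C/h}$. Also $\|u\|_{L^2}\le1$, because $\Phi\ge1/2$.

**Step 4: absorbing $f$ into real potentials.** Since $P$ is symmetric,
$$I:=\int\operatorname{Im}(\bar uf)=-\int\operatorname{Im}(\bar uf_1)=O(e^{-h^{-3}}).$$
Let $\varpi$ be a real tempered bump function supported in $\mathcal B$, with integral $1$. Move the term $iI\varpi/\bar u$ from $f$ to $f_1$. Then $\varrho=\operatorname{Im}(\bar uf)$ has integral zero, $e^{\Phi/h}f$ is still negligible, and $\|f_1\|_{L^2}\le e^{C/h-h^{-3}}$.

We use Bogovskiĭ's formula [Bo]. If $\varrho,\varpi\in C_c^\infty(\mathbb R^d)$ have integrals $0$ and $1$ respectively, then
$$\mathbf j(X)=\int_{\mathbb R^d}\varrho(X-Y)\,Y\int_0^\infty\varpi(X+tY)(1+t)^{d-1}\,dt\,dY$$
solves $\operatorname{div}\mathbf j=\varrho$. Apply it in the coordinates $(\varphi,\theta)$, treating $\varrho$, $\varpi$ and $\mathbf j$ as densities so that the divergence equation is preserved.

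The integrand vanishes unless $X$ lies on a segment from $X-Y\in\operatorname{supp}\varrho$ to $\mathcal B$. So $\mathbf j$ is supported where (14) holds. Since $\varphi$ is affine on segments, we also have $\Phi(X-Y)\ge\Phi(X)-Ch$ on the support of the integrand. The factor multiplying $\varrho(X-Y)$, and each of its $X$-derivatives, is $O(h^{-C}|Y|^{1-d})$. Hence $e^{2\Phi/h}\mathbf j$ is negligible.

Put $a=-\mathbf j/(h|u|^2)$ and
$$f_2=f+2a\cdot(ih\nabla+b)u+ih(\operatorname{div}a)u+|a|^2u.$$
Then
$$\operatorname{Im}(\bar uf_2)=\varrho+h\operatorname{div}(|u|^2a)=0,$$
so $W=-f_2/u$ is real. By (14), $a$ and $W$, extended by zero, are smooth and negligible. By construction,
$$\big((ih\nabla+b+a)^2+V+W-2\big)u=f_1.$$
The bounds on $f_1$ and $u$ finish the proof. ∎

### 4.3. Proof of Theorem 2

For small $h$, the perturbation in Lemma 4 preserves the sign condition, with a smaller $c$. Indeed, it is negligible and supported where $1/r\ge ch^2$, so it suffices to rescale $\xi$ slightly. We can therefore apply the lemma repeatedly, obtaining $h_j$, $a_j$, $W_j$ and normalized $u_j$.

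Put $\varepsilon_j=e^{-h_j^{-3}/2}$. Choose each $h_j\le2^{-j}$ so small that

- $\|\langle x\rangle^2(a_j,W_j)\|_{C^1}\le2^{-j}$, and
- for each $i<j$, adding $(a_j,W_j)$ changes $(P(h_i)-2)u_i$ by at most $2^{-j}\varepsilon_i$ in $L^2$.

The limiting potentials are $C^1$ and satisfy (L) and (B), with $\rho=1/2$ and $\beta\le\beta_0$. For these potentials,
$$\|(P(h_j)-2\pm i\varepsilon_j)u_j\|_{L^2}\le3\varepsilon_j.$$
Since $u_j$ is supported in $\{r\le Ch_j^{-2}\}$, with $C$ depending only on $\varphi$, the weighted resolvent norm is at least $ch_j^{4s}/\varepsilon_j$. Thus $g(h_j)\ge h_j^{-3}/3$ for large $j$. ∎
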